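\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}

\title[Correlations of Hurwitz Class Numbers]{Correlations of Hurwitz Class Numbers via Gauss Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walker used the spectral theory of automorphic forms to evaluate $\sum_{n \leq X} H(n)H(n+\ell)$, where $H(n)$ is the Hurwitz class number, with error $O_\epsilon(X^{5/3+\epsilon}+X^{1+\epsilon}\ell)$. We give a short elementary proof of this theorem, which also reduces the error to $O(X^{3/2}\log 2X+X\ell)$. The deepest tool required is Poisson summation for a Gaussian.
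\end{abstract}

\maketitle

\section{Introduction}

Class numbers of binary quadratic forms vary erratically with the discriminant, but Gauss already observed that they behave regularly on average. The error term in his mean value formula is still being refined (see~\cite{JLSX26} for the history and recent progress), and asymptotics for higher moments were obtained by Wolke~\cite{Wolke72}.

Correlations between the class numbers at $-n$ and $-n-\ell$ were taken up much later. Kumaraswamy~\cite{Kumaraswamy18} evaluated them over fundamental discriminants outside the class $1 \bmod 8$, by passing to sums of three squares and applying the circle method. Walker~\cite{Walker25} then treated all discriminants, working with the Hurwitz class number
\[
	H(n) := \sum_{[Q]} \frac{2}{\vert \Aut Q \vert} \qquad (n \geq 1).
\]
Here $[Q]$ runs over the $\mathrm{SL}_2(\mathbb{Z})$-classes of positive definite integral forms $[a,b,c] = ax^2+bxy+cy^2$ with $4ac-b^2=n$, primitive or not, and $\Aut Q$ is the stabilizer of $Q$ in $\mathrm{SL}_2(\mathbb{Z})$. Write $\ell_o$ for the odd part of $\ell$, put $\sigma_{-2}(m) = \sum_{d \mid m} d^{-2}$ (interpreted as $0$ if $m \notin \mathbb{Z}$), and set
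\[
	C(\ell) := \frac{\pi^2}{126\,\zeta(3)}
	\big(2\sigma_{-2}(\tfrac{\ell}{4}) - \sigma_{-2}(\tfrac{\ell}{2}) + \sigma_{-2}(\ell_o)\big).
\]
Walker's main result~\cite[Theorem 1.1]{Walker25} states that, for $\ell \geq 1$ and $\epsilon > 0$,
\begin{equation} \label{eq:walker}
	\sum_{n \leq X} H(n)H(n+\ell)
	= \tfrac{1}{2} C(\ell) X^2 + O_\epsilon\big(X^{\frac{5}{3}+\epsilon} + X^{1+\epsilon}\ell\big).
\end{equation}
The proof begins with Zagier's harmonic Maass form of weight $\frac{3}{2}$ and proceeds through a regularized spectral expansion, new bounds for triple inner products, and Perron's formula.

In this article we prove~\eqref{eq:walker} directly from the definition of $H(n)$, in the following stronger form. Throughout, sums over $n$ begin at $n=1$, and implied constants without subscripts are absolute.

\begin{theorem} \label{thm:main}
For all real $X \geq 1$ and all integers $\ell \geq 1$,
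\[
	\sum_{n \leq X} H(n)H(n+\ell)
	= C(\ell) \sum_{n \leq X} \sqrt{n(n+\ell)}
	+ O\big(X^{\frac{3}{4}}(X+\ell)^{\frac{3}{4}} \log(X+\ell)\big).
\]
\end{theorem}

Since $C(\ell) \ll 1$ and $n \leq \sqrt{n(n+\ell)} \leq n+\ell$, the main term equals $\frac{1}{2}C(\ell)X^2 + O(X\ell)$. The error term is $O(X^{3/2}\log 2X)$ if $\ell \leq X$ and $O(X\ell)$ if $\ell > X$. This gives the following corollary, which contains~\eqref{eq:walker}.

\begin{corollary} \label{cor:walker}
For all real $X \geq 1$ and all integers $\ell \geq 1$,
\[
	\sum_{n \leq X} H(n)H(n+\ell)
	= \tfrac{1}{2} C(\ell) X^2 + O\big(X^{\frac{3}{2}}\log 2X + X\ell\big).
\]
\end{corollary}

The sum vanishes identically when $\ell \equiv 2 \bmod 4$. For the other shifts, Theorem~\ref{thm:main} is an asymptotic formula throughout $\ell \leq X^{3-\epsilon}$, compared with $\ell \leq X^{1-\epsilon}$ for~\eqref{eq:walker}, and for fixed $\ell$ the exponent $\frac{3}{2}$ in Corollary~\ref{cor:walker} cannot be lowered (see Remark~\ref{rem:sharp}).

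\section*{Methodology and Outline}

In \S\ref{sec:formula} we write $H(n)$ exactly as a trigonometric series in $n$, with rational frequencies whose denominators are effectively $O(\sqrt{n})$. In \S\ref{sec:correlation} we multiply two such series and sum over $n$. Equal frequencies give the main term. The series are so short that, for unequal frequencies, the usual bound for a geometric sum suffices. The constant $C(\ell)$ is identified as an Euler product in \S\ref{sec:constant}.

The ingredients have classical precedents. Rapidly convergent class number formulas derived from theta functions go back at least to Lerch~\cite{Lerch05}. We obtain ours by summing an identically constant series over the classes of forms, a device also used by Duke, Imamo\=glu and T\'oth~\cite{DIT21} to prove a formula of Hurwitz. The outcome is a smoothly truncated relative of the singular series formula of Hardy and Bateman for sums of three squares~\cite{Bateman51}, whose counterpart for $H(n)$ underlies the Eisenstein series computation in~\cite{HZ76}. The diagonal and off-diagonal splitting is standard for functions with Ramanujan expansions; see~\cite{GMP14, MS15, CMS17}. The proof of Theorem~\ref{thm:main} quotes no result from these works or from~\cite{Walker25}.

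\section{An Exact Formula for \texorpdfstring{$H(n)$}{H(n)}} \label{sec:formula}

Write $e(x) = \exp(2\pi i x)$. For $\alpha \in \mathbb{Q}/\mathbb{Z}$, we always let $q$ denote the denominator of $\alpha$ in lowest terms, and we set
\[
	q^* := \frac{q}{\gcd(q,4)}, \qquad
	g(\alpha) := \frac{1}{q} \sum_{b \bmod q} e(\alpha b^2).
\]
For $t>0$, we define the weight
\[
	F(t) := \sum_{d \geq 1} \frac{(-1)^{d-1}}{\exp(\pi d^2/t) - 1}.
\]
This section establishes the following identity.

\begin{proposition} \label{prop:formula}
For every $n \geq 1$, we have the absolutely convergent expansion
\[
	H(n) = \sum_{\alpha \in \mathbb{Q}/\mathbb{Z}} g(\alpha)\, F\Big(\frac{\sqrt{n}}{q^*}\Big)\, e(n\alpha).
\]
\end{proposition}

We need two lemmas. The first is a special case of the theta transformation law. As usual, a vector in $\mathbb{Z}^2$ is called primitive if its entries are coprime.

\begin{lemma} \label{lem:theta}
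If $Q$ is positive definite of discriminant $-n$, then
\[
	\sum_{u \text{ primitive}} \, \sum_{d \geq 1} (-1)^{d-1} \exp\Big(-\frac{\pi d^2 Q(u)}{\sqrt{n}}\Big) = 1.
\]
\end{lemma}

\begin{proof}
For a positive definite symmetric $2 \times 2$ matrix $A$, Poisson summation gives
\[
	\sum_{v \in \mathbb{Z}^2} \exp(-\pi v^{T} A v)
	= (\det A)^{-\frac{1}{2}} \sum_{v \in \mathbb{Z}^2} \exp(-\pi v^{T} A^{-1} v).
\]
Let $A$ be the matrix of $Q(x,y)/\sqrt{n}$. Then $\det A = \frac{1}{4}$ and $A^{-1}$ is the matrix of $Q(2y,-2x)/\sqrt{n}$, so
\[
	\sum_{v \in \mathbb{Z}^2} \exp\Big(-\frac{\pi Q(v)}{\sqrt{n}}\Big)
	- 2 \sum_{v \in 2\mathbb{Z}^2} \exp\Big(-\frac{\pi Q(v)}{\sqrt{n}}\Big) = 0.
\]
The vector $v=0$ contributes $-1$ to the left side. Every other $v$ is uniquely of the form $du$ with $d \geq 1$ and $u$ primitive, and it occurs with total coefficient $(-1)^{d-1}$.
\end{proof}

The second lemma is the correspondence of Gauss and Dirichlet between representations of $a$ and square roots of the discriminant modulo $4a$.

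\begin{lemma} \label{lem:count}
For $a,n \geq 1$, with $[Q]$ running over the classes of discriminant $-n$,
\[
	\sum_{[Q]} \frac{2\, \#\{u \text{ primitive} : Q(u) = a\}}{\vert \Aut Q \vert}
	= \#\{b \bmod 4a : 4a \mid b^2+n\} =: N_a(n).
\]
\end{lemma}

\begin{proof}
A primitive $u$ with $Q(u)=a$ is the first column of some $\gamma \in \mathrm{SL}_2(\mathbb{Z})$, and then $Q \circ \gamma = [a,b,c]$ for some $b$ and $c$. The matrix $\gamma$ is unique up to right multiplication by $(\begin{smallmatrix} 1 & k \\ 0 & 1 \end{smallmatrix})$, which replaces $b$ by $b+2ak$. Thus exactly one choice of $\gamma$ has $0 \leq b < 2a$.

Each form in the class of $Q$ equals $Q \circ \gamma$ for exactly $\vert \Aut Q \vert$ matrices $\gamma$. The number of $u$ is therefore $\vert \Aut Q \vert$ times the number of forms $[a,b,c]$ in this class with $0 \leq b < 2a$. Summing over classes, we see that the left side is twice the number of $b \in [0,2a)$ with $4a \mid b^2+n$. This is $N_a(n)$, because the condition on $b$ has period $2a$.
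\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Multiply the identity of Lemma~\ref{lem:theta} by $2/\vert \Aut Q \vert$, sum over classes, and collect terms according to $a = Q(u)$. By Lemma~\ref{lem:count},
\begin{equation} \label{eq:H-roots}
	H(n) = \sum_{a,d \geq 1} (-1)^{d-1} N_a(n) \exp\Big(-\frac{\pi d^2 a}{\sqrt{n}}\Big).
\end{equation}
(Both sides are zero if $n \equiv 1,2 \bmod 4$.) Since $q \mid 4a$ if and only if $q^* \mid a$, orthogonality of additive characters gives
\[
	N_a(n) = \sum_{h \bmod 4a} \frac{1}{4a} \sum_{b \bmod 4a} e\Big(\frac{h(b^2+n)}{4a}\Big)
	= \sum_{\alpha \,:\, q^* \mid a} g(\alpha) e(n\alpha).
\]
The last sum has $4a$ terms, each of modulus at most $1$, so inserting it in~\eqref{eq:H-roots} yields an absolutely convergent series in $a$, $d$ and $\alpha$. For fixed $\alpha$ and $d$, the sum of $\exp(-\pi d^2 a/\sqrt{n})$ over the positive multiples $a$ of $q^*$ equals $1/(\exp(\pi d^2 q^*/\sqrt{n})-1)$. The alternating sum over $d$ then gives $F(\sqrt{n}/q^*)$.
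\end{proof}

\section{Diagonal and Off-Diagonal Terms} \label{sec:correlation}

We now use Proposition~\ref{prop:formula} to prove Theorem~\ref{thm:main}, with the constant left in the form of the singular series
\[
	\mathfrak{S}(\ell) := \sum_{\alpha \in \mathbb{Q}/\mathbb{Z}} \frac{\vert g(\alpha) \vert^2}{(q^*)^2}\, e(-\ell\alpha).
\]

\begin{proposition} \label{prop:correlation}
Let $X \geq 1$, $\ell \geq 1$ and $Y := X+\ell$. Then
\[
	\sum_{n \leq X} H(n)H(n+\ell)
	= \frac{\pi^2}{144}\, \mathfrak{S}(\ell) \sum_{n \leq X} \sqrt{n(n+\ell)}
	+ O\big((XY)^{\frac{3}{4}} \log Y\big).
\]
\end{proposition}

Only the modulus of the Gauss sum matters. Expanding the square, we find
\begin{equation} \label{eq:gauss}
	\vert g(\alpha) \vert^2
	= \frac{1}{q^2} \sum_{h,b \bmod q} e\big(\alpha(h^2+2hb)\big)
	= \begin{cases}
		1/q, & q \text{ odd}, \\
		0, & q \equiv 2 \bmod 4, \\
		2/q, & q \equiv 0 \bmod 4,
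	\end{cases}
\end{equation}
since only $h=0$ and (for even $q$) $h=q/2$ survive the sum over $b$. In particular, $\mathfrak{S}(\ell)$ converges absolutely. We also need two properties of $F$.

\begin{lemma} \label{lem:weight}
Let $m(t) := \min(t,t^2)$. On $t>0$, the following hold.
\begin{enumerate}
	\item[a.] $F = F_1 - F_2$, where each $F_i$ is positive, increasing, and $O(m(t))$.
	\item[b.] $F(t) = \frac{\pi}{12}t + O(\min(1,t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), separate odd and even $d$ and use $\exp(x)-1 \geq \max(x,x^2/2)$. For (b), let $\psi(x) := 1/x - 1/(\exp(x)-1)$. Since $\sum_{d \geq 1} (-1)^{d-1}d^{-2} = \pi^2/12$,
\[
	\frac{\pi t}{12} - F(t) = \sum_{d \geq 1} (-1)^{d-1} \psi\Big(\frac{\pi d^2}{t}\Big).
\]
We have $\psi'(x) = (2\sinh\frac{x}{2})^{-2} - x^{-2} < 0$, so $\psi$ decreases from $\frac{1}{2}$ to $0$ on $(0,\infty)$. The alternating series thus lies between $0$ and $\psi(\pi/t) \leq \min(\frac{1}{2},\frac{t}{\pi})$.
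\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:correlation}]
Apply Proposition~\ref{prop:formula} to $H(n)$, and its complex conjugate to $H(n+\ell)$. With $r$ denoting the denominator of $\beta$, this gives
\begin{equation} \label{eq:expanded}
	\sum_{n \leq X} H(n)H(n+\ell)
	= \sum_{\alpha,\beta \in \mathbb{Q}/\mathbb{Z}} g(\alpha)\overline{g(\beta)}\, e(-\ell\beta)\, S(\alpha,\beta),
\end{equation}
where
\[
	S(\alpha,\beta) := \sum_{n \leq X} F\Big(\frac{\sqrt{n}}{q^*}\Big) F\Big(\frac{\sqrt{n+\ell}}{r^*}\Big)\, e\big(n(\alpha-\beta)\big).
\]
In upper bounds we may replace $q^*$ by $q$ and $r^*$ by $r$, since $q/4 \leq q^* \leq q$.

\smallskip
\emph{The terms $\alpha = \beta$.} For $0 < s \leq t$, Lemma~\ref{lem:weight}(b) gives
\[
	F(s)F(t) = \frac{\pi^2}{144}\, st + O\big(t \min(1,s)\big).
\]
Take $s = \sqrt{n}/q^*$ and $t = \sqrt{n+\ell}/q^*$. The first term produces exactly the main term of the proposition. By~\eqref{eq:gauss}, the sum of $\vert g(\alpha) \vert^2$ over all $\alpha$ with a given denominator is at most $2$. The total error is therefore
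\[
	\ll X \sum_{q \geq 1} \frac{\sqrt{Y}}{q} \min\Big(1, \frac{\sqrt{X}}{q}\Big)
	\ll X \sqrt{Y} \log 2X
	\ll (XY)^{\frac{3}{4}} \log Y.
\]

\smallskip
\emph{The terms $\alpha \neq \beta$.} Let $\Vert \theta \Vert$ be the distance from $\theta$ to $\mathbb{Z}$. If $w$ is positive and increasing and $\theta \notin \mathbb{Z}$, then partial summation of the geometric series gives $\sum_{n \leq X} w(n)e(n\theta) \ll w(X)/\Vert \theta \Vert$. By Lemma~\ref{lem:weight}(a), the weight in $S(\alpha,\beta)$ is a signed sum of four such functions $w$, so
\[
	S(\alpha,\beta) \ll \frac{m(\sqrt{X}/q)\, m(\sqrt{Y}/r)}{\Vert \alpha-\beta \Vert}.
\]
Fix $q$ and $r$, and let $L$ be their least common multiple. Subtraction is a surjective homomorphism $(\frac{1}{q}\mathbb{Z}/\mathbb{Z}) \times (\frac{1}{r}\mathbb{Z}/\mathbb{Z}) \to \frac{1}{L}\mathbb{Z}/\mathbb{Z}$, so each of its fibers has $qr/L$ elements. Summing over $\alpha$ and $\beta$ with denominators $q$ and $r$, we obtain
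\[
	\sum_{\alpha \neq \beta} \frac{1}{\Vert \alpha-\beta \Vert}
	\leq \frac{qr}{L} \sum_{0<j<L} \frac{1}{\Vert j/L \Vert}
	\ll qr\,(\log 2q + \log 2r).
\]
Since $g(\alpha)\overline{g(\beta)} \ll (qr)^{-1/2}$ by~\eqref{eq:gauss}, the terms $\alpha \neq \beta$ in~\eqref{eq:expanded} contribute
\begin{equation} \label{eq:off-diagonal}
	\ll \sum_{q,r \geq 1} \sqrt{qr}\, (\log 2q + \log 2r)\,
	m\Big(\frac{\sqrt{X}}{q}\Big)\, m\Big(\frac{\sqrt{Y}}{r}\Big).
\end{equation}
The variables now separate. For $T \geq 1$ and $j \in \{0,1\}$,
\begin{align*}
	\sum_{q \geq 1} \sqrt{q}\, (\log 2q)^j\, m\Big(\frac{T}{q}\Big)
	&= T \sum_{q \leq T} \frac{(\log 2q)^j}{q^{1/2}} + T^2 \sum_{q > T} \frac{(\log 2q)^j}{q^{3/2}} \\
	&\ll T^{\frac{3}{2}} (\log 2T)^j.
\end{align*}
Taking $T = \sqrt{X}$ and $T = \sqrt{Y}$ shows that~\eqref{eq:off-diagonal} is $O((XY)^{3/4}\log Y)$.
\end{proof}

\section{Evaluating the Singular Series} \label{sec:constant}

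It remains to check that $\frac{\pi^2}{144}\mathfrak{S}(\ell) = C(\ell)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sum of $e(-\ell\alpha)$ over all $\alpha$ with denominator $q$ is the Ramanujan sum $c_q(\ell)$. By~\eqref{eq:gauss},
\[
	\mathfrak{S}(\ell)
	= \sum_{q \text{ odd}} \frac{c_q(\ell)}{q^3} + 32 \sum_{4 \mid q} \frac{c_q(\ell)}{q^3}
	= \Big(1 + 32 \sum_{j \geq 2} \frac{c_{2^j}(\ell)}{2^{3j}}\Big)
	\prod_{p > 2} \sum_{j \geq 0} \frac{c_{p^j}(\ell)}{p^{3j}},
\]
since $c_q(\ell)$ is multiplicative in $q$. If $p^k$ exactly divides $\ell$ and $j \geq 1$, then $c_{p^j}(\ell) = p^j \mathbf{1}_{j \leq k} - p^{j-1}\mathbf{1}_{j \leq k+1}$. The factor at an odd prime $p$ is therefore
\[
	\sum_{j=0}^{k} p^{-2j} - \sum_{j=1}^{k+1} p^{-2j-1} = (1-p^{-3})\,\sigma_{-2}(p^k),
\]
and the factor at $p=2$ is
\begin{equation} \label{eq:two-factor}
	1 + 32\sum_{j=2}^{k} 4^{-j} - 16 \sum_{j=2}^{k+1} 4^{-j}
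	= 1 + 2\sigma_{-2}(2^{k-2}) - \sigma_{-2}(2^{k-1}).
\end{equation}
As $\prod_{p>2}(1-p^{-3}) = 8/(7\zeta(3))$ and $\sigma_{-2}$ is multiplicative, we conclude that
\[
	\mathfrak{S}(\ell) = \frac{8}{7\zeta(3)}
	\big(\sigma_{-2}(\ell_o) + 2\sigma_{-2}(\tfrac{\ell}{4}) - \sigma_{-2}(\tfrac{\ell}{2})\big)
	= \frac{144}{\pi^2}\, C(\ell).
\]
The theorem now follows from Proposition~\ref{prop:correlation}.
\end{proof}

\begin{remark} \label{rem:sharp}
Suppose that $\ell \not\equiv 2 \bmod 4$. Then~\eqref{eq:two-factor} is at least $1$, so $C(\ell) \asymp 1$. The main term in Theorem~\ref{thm:main} thus has size $X^{3/2}(X+\ell)^{1/2}$, and it dominates the error when $\ell \leq X^{3-\epsilon}$.

For the same shifts, Walker shows that $\sum_{n \geq 1} H(n)H(n+\ell)(n+\ell)^{-s-1/2}$ continues meromorphically, with a simple pole at $s=1$~\cite[\S6.1]{Walker25}. By partial summation, this pole prevents the error in Corollary~\ref{cor:walker} from being $o(X^{3/2})$ for fixed $\ell$. Walker conjectures that the pole contributes a secondary main term of order $X^{3/2}$, with remainder $O_\epsilon((X\ell)^{1+\epsilon})$. We do not prove that conjecture; isolating the secondary term by this method would require cancellation between the off-diagonal terms of~\eqref{eq:expanded}. \hfill //
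\end{remark}

\end{document}
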